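\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{theorem}
\theoremstyle{change}
\theoremheaderfont{\normalfont\bfseries}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{thm}[lemma]{Theorem.}
\newtheorem{cor}[lemma]{Corollary.}
\theorembodyfont{\normalfont}
\newtheorem{example}[lemma]{Example.}
\newtheorem{remark}[lemma]{Remark.}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newenvironment{proof}[1][Proof.]{\par\noindent{\em #1} }%
{\hspace*{\fill}$\Box$\par\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
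\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\begin{center}
{\LARGE Characteristic numbers of rational curves\\
with arbitrary contacts to linear spaces\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5em

\begin{abstract}
We determine the number of nondegenerate rational curves of any degree in
$\P^n$ having contacts of prescribed orders with any number of general linear
subspaces, or flags of subspaces. The answer is a sum, over set partitions, of
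equivariant integrals on a blow-up of the variety of complete collineations.
The correction terms for colliding points of contact are given by a recursion
which has the same form in every dimension.
\end{abstract}

\section*{Introduction}

A curve in $\P^n$ can be required to meet a linear space, to touch it, or to
osculate it. Schubert's tables for twisted cubics~\cite{Schubert} already
contain conditions of all three kinds. For rational curves of arbitrary degree,
the incidence numbers were found by Kontsevich-Manin~\cite{KM}, and
Pandharipande~\cite{Pand} added simple tangencies to hyperplanes. Contacts of
any order are understood when they are all with one hyperplane
(Vakil~\cite{Vakil}, Gathmann~\cite{Gathmann}), and toric methods allow up to
$n+1$ hyperplanes (Nishinou-Siebert~\cite{NS}, Mandel-Ruddat~\cite{MR}). For
other configurations, the results known to me concern contacts of low order or
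a single special point. Thus Colley-Ernstr\"om-Kennedy~\cite{CEK} and
Kock~\cite{Kock} treat triple contacts in the plane, and Nguyen~\cite{Nguyen}
treats conditions on the tangent line at one mark.

The obstacle in general is that degenerate curves satisfy too many conditions.
Take $2n$ general hyperplanes, $n$ of them meeting in a point $x$ and the others
in a point $x'$. The $e$-fold cover of the line $xx'$, totally ramified over
$x$ and $x'$, has contact of order $e$ with all of them. These are
$(n-1)(e-3)$ more conditions than a rational curve of degree $e$ is expected to
satisfy. Such curves reappear as components of stable maps of higher degree,
and the isolated solutions of other Schubert problems lead to further examples.

\bigskip

This paper solves the problem for all dimensions and degrees, for any number of
general linear spaces of any dimensions, and for all orders of contact. The
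result is Theorem~\ref{main}. Its proof does not classify the excess
components. We construct a compactification with a virtual class, in which the
components of a pointed curve carry complete collineations and the nodes carry
broken orbits of $\C^*$. Sections~\ref{Sec:limit} and~\ref{Sec:broken} show
that no boundary point satisfies the conditions, and
Section~\ref{Sec:wall} evaluates the resulting integral.

Several ingredients come from elsewhere. Complete collineations were used by
Lian~\cite{Lian} to remove degenerate maps when incidence conditions are imposed
at fixed points of the domain. The subdivision in \ref{fan} has the same purpose
as the slope-sensitive subdivisions of
Battistella-Nabijou-Ranganathan~\cite{BNR}. Virtual classes for broken orbits
were considered by Musta\c t\u a~\cite{Mustata}; ours is obtained by the
triangular procedure which defines stable envelopes in
Maulik-Okounkov~\cite{MO}. The wall-crossing follows the pattern of
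Alexeev-Guy~\cite{AG} and Bayer-Cadman~\cite{BC}, and its outcome has the form
of a Birkhoff factorisation, as in Coates-Givental~\cite{CG}.

There are two limitations. Conditions which are not contacts with a given flag,
such as a cusp at an unassigned point, are not treated. And for $n\geq3$ the
blow-up we use, although explicit, is very large; no attempt is made to find
the most economical one.

\section{Preliminaries}

\begin{para}{Contact conditions.}\label{setup}
The ground field is $\C$, and Chow groups have rational coefficients. Fix
$d\geq n\geq1$ and put $r=n+1$. Let $U=H^0(\P^n,\OO(1))$, and let
$P=H^0(\P^1,\OO(d))$ be the space of polynomials of degree at most $d$ in $z$.
A parametrised curve is a linear map $f:U\to P$, up to scalar. It is
{\em nondegenerate} if $f$ is injective.

A {\em contact type} is a sequence of integers $a=(a_1\geq\dots\geq a_r=0)$. We
say that $f$ has contact $a$ at $p\in\P^1$ with a complete flag
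$F_1\subset\dots\subset F_r=U$ if
$$
\ord_p f(\xi)\geq a_i \qquad\text{for all $i$ and all }\xi\in F_i .
$$
These are $|a|=\sum a_i$ linear conditions. We always assume $a_i\leq d+1-i$,
since otherwise no injective map satisfies them. The type
$(k,\dots,k,0,\dots,0)$, with $c$ nonzero entries, expresses contact of order
at least $k$ with the linear space of codimension $c$ defined by $F_c$.

Fix contact types $a^0,\dots,a^m$, where $m\geq2$, such that
\begin{equation}\label{dim}
\sum_{j=0}^m|a^j|=r(d+1)+m-3 .
\end{equation}
(Problems with fewer marks are reduced to this case by adding marks of type
$(1,0,\dots,0)$, each of which multiplies the count by $d$.) Given flags
$F^0,\dots,F^m$, let
$$
X\subset M_{0,m+1}\times\Hom(U,P)
$$
be the scheme of pairs $(p,f)$ such that $f$ has contact $a^j$ with $F^j$ at the
mark $p_j$, for every $j$. Here the coordinate $z$ is fixed by three of the
marks. The {\em characteristic number} $N_d(a^0,\dots,a^m)$ is the number of
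nondegenerate points of $X$, up to scaling $f$, for general flags.
\end{para}

\begin{para}{Osculating Schubert varieties.}\label{EH}
The $q$-dimensional subspaces of $P$ with vanishing orders $b_1>\dots>b_q$ at a
point $p$ form a Schubert cell of codimension $|b|-\binom q2$ in $\Gr(q,P)$. We
use two theorems about the closures of such cells, taken at distinct points.
They always intersect properly (Eisenbud-Harris~\cite{EH}, Theorem~2.3). If the
points are real and the codimensions add up to $\dim\Gr(q,P)$, they intersect
transversely (Mukhin-Tarasov-Varchenko~\cite{MTV}).

Let $\varphi:\C^q\to P$ be injective, with contact $(a_1\geq\dots\geq a_q\geq0)$
at $p$ with some flag. The vanishing orders of its image satisfy $b_i\geq a_i$.
We say that $\varphi$ has a {\em gap} at $p$ if, for some $i$, an integer in the
interval $[a_i,b_i)$ is not a vanishing order. If there is no gap, then
$b_q=a_q$ and $b_i=\max(a_i,b_{i+1}+1)$.
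\end{para}

\begin{lemma}\label{block}
Fix distinct points $p_j\in\P^1$ and sequences
$a^j=(a^j_1\geq\dots\geq a^j_q\geq0)$. The variety of injective maps
$\varphi:\C^q\to P$, together with flags with which $\varphi$ has contact $a^j$
at $p_j$, has dimension at most
$$
q(d+1)+\sum_j\big(\dim\Fl(\C^q)-|a^j|\big).
$$
On the locus where $\varphi$ has a gap, the inequality is strict. The same holds
for partial flags, if each $a^j$ is constant on the steps.
\end{lemma}

\begin{proof}
By \ref{EH}, the maps with given vanishing orders $b^j$ at the $p_j$ depend on
at most $q(d+1)+\sum_j(\binom q2-|b^j|)$ parameters. Given $\varphi$, choose the
flag at a point step by step. The $i$th step contributes
$\#\{l>i\mid b_l\geq a_i\}\leq b_i-a_i$ parameters, with equality for all $i$
only if there is no gap. Add these up. For partial flags, refine them in all
possible ways.
\end{proof}

\begin{prop}\label{reduced}
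For general flags, the nondegenerate points of $X$, up to scalar, form a finite
reduced scheme. The corresponding maps have no base points. If $n\geq2$ and
$a^j_n\leq1$ for all $j$, they are immersions, and hence birational onto their
images.
\end{prop}

\begin{proof}
Let $I$ be the scheme of all $(p,[f],F^0,\dots,F^m)$ with $f$ injective and
satisfying the conditions. Lemma~\ref{block} and a count of equations show that
$I$ and its fibres over $M_{0,m+1}$ have pure dimension equal to the expected
one. Hence every component dominates $M_{0,m+1}$, and
$\dim I=\dim\Fl(U)^{m+1}$ by \eqref{dim}. At a general point of a component
there are no gaps. Moreover, by \ref{EH}, the ramification weight of $f(U)$ at
every unmarked point is then at most $1$. This gives the statements on base
points and immersions. It remains to prove that $I$ is generically reduced.

Consider the intersection of the Schubert varieties given by the gap-free
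vanishing orders, at real points. Cut it down to dimension zero by Schubert
divisors at further real points. These divisors are ample, so each component
contributes a point, and by \ref{EH} the intersection is smooth at that point.
It is therefore generically reduced for real, and hence for general, $p$.
Finally, for one mark, the scheme of pairs $([f],F^j)$ satisfying the condition
is smooth. Its map to the open Schubert cell is smooth, because it is
equivariant for a group acting transitively on that cell. Taking the fibre
product over the space of maps $[f]$ proves the claim.
\end{proof}

\begin{para}{Complete collineations}\label{charts}
(cf.~\cite{Vainsencher}). Let $Y^\circ\subset\P\Hom(U,P)$ be the set of
injective maps, and let $\ov Y$ be its closure in
$\prod_{i=1}^r\P\Hom(\wedge^iU,\wedge^iP)$. It is smooth, and its boundary is a
normal crossing divisor $D_1+\dots+D_n$. It is a bundle over $\Gr(r,P)$, whose
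fibre is the wonderful compactification of $\mathrm{PGL}_r$.

Gaussian elimination gives charts covering $\ov Y$. Choose a basis of $U$ and
distinct exponents $k_1,\dots,k_r\in\{0,\dots,d\}$, and write
\begin{equation}\label{chart}
f=h\cdot\operatorname{diag}(1,\tau_1,\tau_1\tau_2,\dots,\tau_1\cdots\tau_n)
\cdot g,
\qquad
h_i=z^{k_i}+\sum_{k\notin\{k_1,\dots,k_i\}}h_{ik}z^k .
\end{equation}
Here $h$ has columns $h_1,\dots,h_r$, and $g$ is upper unitriangular. The
entries of $(h,\tau,g)$ are affine coordinates, and $D_i=\{\tau_i=0\}$.

The torus $T=\C^*$ acts on $P$ by $(s\cdot\varphi)(z)=\varphi(sz)$. It preserves
each chart. It fixes $g$, acts on $h_{ik}$ with weight $k-k_i$, and acts on
$\tau$ with the weights
$$
b=(k_2-k_1,\dots,k_r-k_n)\in\Z^n.
$$
We call these vectors $b$ the {\em slopes}. All the weights on $h$ and $\tau$
are nonzero, so the fixed points lie in the closed stratum
$D_1\cap\dots\cap D_n$. A point of that stratum is a pair consisting of a flag
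$V_\bullet$ in $U^*$, annihilating the successive kernels, and a flag
$I_1\subset\dots\subset I_r\subset P$ of successive images. The fixed components
are the copies $\Fl(U^*)_{k_1,\dots,k_r}$ of the flag variety on which
$I_i=\br{z^{k_1},\dots,z^{k_i}}$.
\end{para}

\section{The formula}

\begin{para}{The blow-up.}\label{fan}
Define finite subsets of $\Z^n$ as follows. The set $\Delta_0$ consists of the
basis vectors and their negatives. The set $\Delta_{l+1}$ is obtained from
$\Delta_l$ by adding the primitive vectors proportional to the nonzero vectors
$$
\br{\chi,b}\chi'-\br{\chi',b}\chi,
\qquad \chi,\chi'\in\Delta_l,\quad b\text{ a slope}.
$$
Put $\lambda=(m-2)r^2d$. Choose a smooth projective subdivision $\Sigma$ of
$\R^n_{\geq0}$ such that no $\chi\in\Delta_\lambda$ changes sign on a cone of
$\Sigma$. Let
$$
Y\longrightarrow\ov Y
$$
be the corresponding toroidal blow-up along $D_1+\dots+D_n$. It is smooth and
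projective, and the action of $\mathrm{PGL}_2$ lifts to it. Over each chart, the
monomials $\tau^\chi$ with $\chi\in\Delta_\lambda$ are morphisms to $\P^1$. For
$n=1$ we have $Y=\ov Y$. For $n=2$ it suffices that $\Sigma$ contain the rays
through the positive slopes.

Let $H=A_T^*(Y)$. It is an algebra over $\Q[\zeta]$, with the following
normalisation. For a line bundle $L$, let $Y_L$ be the bundle with fibre $Y$
obtained by taking for $P$ the polynomial functions on the fibres of $L$. Then
$\zeta$ corresponds to $c_1(L)$. We write $\int_Y:H\to\Q[\zeta]$ for the
equivariant push-forward.
\end{para}

\begin{para}{Contact classes.}
Let $\Lambda(a,F)\subset\ov Y$ be the closure of the set of injective maps with
contact $a$ with $F$ at $z=0$. Let $\alpha(a)\in H$ be the pull-back of its
class. Define $\alpha^\infty(a)$ in the same way at $z=\infty$. Put
$$
A_a(x_1,\dots,x_r)=\prod_{i=1}^r\prod_{k=0}^{a_i-1}(x_i-k\zeta),
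$$
and let $u_i=c_1((V_i/V_{i-1})^*)$ on $\Fl(U^*)$. Schubert polynomials are
denoted by $\mathfrak S_w$ and divided differences by $\partial_w$, so that
$\partial_w\mathfrak S_w=1$.
\end{para}

\begin{prop}\label{class}
The variety $\Lambda(a,F)$ meets every boundary stratum of $\ov Y$ properly. The
restriction of its class to $\Fl(U^*)_{k_1,\dots,k_r}$ is
$$
\sum_{w\in S_r}\mathfrak S_{w^{-1}}(u)\;
(\partial_wA_a)(k_1\zeta,\dots,k_r\zeta).
$$
For contact at $\infty$, replace $k_i$ by $d-k_i$ and $\zeta$ by $-\zeta$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the variety of flags $W_1\subset\dots\subset W_r\subset P$.
In $\ov Y\times_{\Gr}\mathcal F$, let $\mathcal B$ be the closure of the locus
where $f(F_i)=W_i$ for all $i$. It is a bundle over $\mathcal F$, whose fibre is
the closure of a Borel subgroup in the wonderful compactification. The flags
such that each $W_i$ vanishes to order $a_i$ at $0$ form a tower of projective
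bundles. Its class is $A_a(x)$, where $x_i=c_1((W_i/W_{i-1})^*)$. The part of
$\mathcal B$ over this tower maps birationally onto $\Lambda(a,F)$.

By Brion~\cite{Brion}, \S2, the closure of a Borel subgroup meets all strata
properly and with multiplicity one. This proves the first assertion. The
components of its intersection with the closed stratum, described there, are
indexed by $w\in S_r$. At a general point of the component indexed by $w$, both
$F_i/F_{i-1}$ and $W_i/W_{i-1}$ fall in the $w(i)$th graded piece of the
complete collineation. The condition on $V_\bullet$ has class
$\mathfrak S_{w^{-1}}(u)$. Integration over the flags $W_\bullet$ in position
at most $w$ relative to $I_\bullet$ is the operator $\partial_w$. This gives the
formula. For the last statement apply $z\mapsto1/z$.
\end{proof}

\begin{para}{Polynomial parts.}\label{plus}
For $y\in Y$ write $y^0=\lim_{s\to0}s\cdot y$ and
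$y^\infty=\lim_{s\to\infty}s\cdot y$. For a fixed component $E\subset Y$, the
set $E^+=\{y\mid y^0\in E\}$ is an affine bundle over $E$, by~\cite{BB}. Let
$n_E$ be its codimension, and let $\eu_E\in A^*(E)[\zeta]$ be the Euler class of
its normal bundle. This is a polynomial of degree $n_E$ in $\zeta$, whose
leading coefficient is a nonzero number. By localisation,
$H[\zeta^{-1}]=\bigoplus_EA^*(E)[\zeta^{\pm1}]$. Put
$$
H_-=\{\gamma\in H[\zeta^{-1}]\mid \deg_\zeta(\gamma|_E)<n_E\text{ for all }E\}.
$$
Then $H[\zeta^{-1}]=H\oplus H_-$. Indeed, the weights of an ample line bundle
order the components so that the closure of $E^+$ meets only $E^+$ and later
cells. The classes in $H$ vanishing on the components before $E$ restrict on $E$
exactly to the multiples of $\eu_E$. Division with remainder by the $\eu_E$, one
component after another, gives existence and uniqueness of the decomposition.
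We write $[\gamma]_+\in H$ for the first summand of $\gamma$.
\end{para}

\begin{thm}\label{main}
Let $a^0,\dots,a^m$ be contact types satisfying \eqref{dim}, and let
$J=\{1,\dots,m\}$. Define classes $\mu_S\in H$ for the nonempty subsets
$S\subset J$ by
$$
\mu_{\{j\}}=\alpha(a^j),\qquad
\mu_S=-\Big[\sum_{\pi\vdash S,\ |\pi|\geq2}
\zeta^{1-|\pi|}\prod_{B\in\pi}\mu_B\Big]_+\quad(|S|\geq2),
$$
where $\pi$ runs over set partitions and $|\pi|$ is the number of blocks. Then
$$
N_d(a^0,\dots,a^m)=\sum_{\pi\vdash J,\ |\pi|\geq2}
\zeta^{2-|\pi|}\int_Y\alpha^\infty(a^0)\prod_{B\in\pi}\mu_B .
$$
\end{thm}

\begin{remark}
Take variables with $t_j^2=0$, and put $\mu=\sum_S\mu_S\prod_{j\in S}t_j$. The
recursion is equivalent to
$$
\big[\zeta(e^{\mu/\zeta}-1)\big]_+=\sum_jt_j\,\alpha(a^j),
$$
and the characteristic number is the coefficient of $t_1\cdots t_m$ in
$\zeta^2\int_Y\alpha^\infty(a^0)\,e^{\mu/\zeta}$. The extra term with $\mu_J$
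vanishes for degree reasons.

All the ingredients are combinatorial. By the description of equivariant Chow
rings in \cite{Brion}, \S3, the ring $H$ is spanned over $\Q[\zeta]$ by the
continuous symmetric functions of the pairs $(x_i,u_i)$ which are piecewise
polynomial for $\Sigma$. Here $\Sigma$ is placed in the coordinates
$(x_i+u_i)-(x_{i+1}+u_{i+1})$. The contact classes are given by
Proposition~\ref{class}, and the weights needed for \ref{plus} and for
localisation are read off from \eqref{chart}.
\end{remark}

\begin{example}
Here is a small check with a nonzero correction. Take $n=1$, $d=4$,
$a^0=a^1=a^2=(2,0)$ and $a^3=(4,0)$. The fixed components are lines indexed by
pairs $(k,l)$. We have $n_E=k+l-1$ if $k<l$, and $n_E=k+l+1$ if $k>l$. With
$(k)_a=k(k-1)\cdots(k-a+1)$, the class $\alpha(a,0)$ restricts to
$$
(k)_a\,\zeta^a+\frac{(k)_a-(l)_a}{k-l}\,u_1\zeta^{a-1}.
$$
Let $C_k$ be the closure of the cell $E^+$ for the pair $(k,0)$. One division
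in each case gives $\mu_{\{1,2\}}=-[C_2]$ and
$\mu_{\{1,3\}}=\mu_{\{2,3\}}=-3[C_4]$. The partition into singletons contributes
$5$, the partition $\{1,2\},\{3\}$ contributes $-1$, and the other two
contribute $0$. The sum is $4$, the classical number of quartic polynomials with
three given critical values.
\end{example}

\section{Limit solutions}\label{Sec:limit}

It suffices to prove the theorem when the coordinates of $F^0,\dots,F^m$ are
algebraically independent over $\Q$, and we assume this from now on. Let $K$ be
the field of Puiseux series in $t$, with valuation ring $\OO$ and maximal ideal
$\mm$. Let $G$ be the kernel of $\mathrm{GL}(P\otimes\OO)\to\mathrm{GL}(P)$.

\begin{para}{Trees.}
Let $\Gamma$ be the dual tree of a stratum $M_\Gamma\subset\ov M_{0,m+1}$, with
its root at the vertex carrying $p_0$. On each component $v$ we use the
coordinate $z_v$ in which the special point leading to $p_0$ is $\infty$, and
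two other chosen special points are $0$ and $1$. For an edge $e$ from $v$ to a
child $v'$, let $p_e$ be the position of the node on $v$. The substitutions
$z_v=p_e+s_ez_{v'}$ smooth the nodes. The $s_e$, together with coordinates on
$M_\Gamma$, are local coordinates on $\ov M_{0,m+1}$.
\end{para}

\begin{para}{Limit solutions.}\label{limit}
Consider the following data: a point of some $M_\Gamma$; for each edge an
integer $\ell_e>0$ and a number $\sigma_e\in\C^*$; and for each vertex a
decreasing exhaustive filtration $(U_v^\nu)_{\nu\in\Z}$ of $U$, with
{\em injective} linear maps
$$
\varphi_v^\nu:U_v^\nu/U_v^{\nu+1}\longrightarrow P .
$$
The data are {\em full} if all the filtrations end with $0$. We require this
whenever $\Gamma$ has an edge. If $\xi\in U_v^\nu\setminus U_v^{\nu+1}$, we say
that $\xi$ has weight $\nu$ at $v$, and we write
$\varphi_v(\xi)=\varphi_v^\nu(\xi)$. The data form a {\em limit solution} if
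they satisfy the following two conditions.

(i) Let $p_j$ lie on $v$, and let $\xi_1,\dots,\xi_r$ be a basis adapted to both
$F^j$ and $U_v^\bullet$. Then $\ord_{p_j}\varphi_v(\xi_i)\geq a_i^j$ whenever
$\xi_i$ has finite weight.

(ii) Let $e$ be an edge from $v$ to a child $v'$. Let $\xi$ be a member of a
basis adapted to both filtrations, with weights $\nu$ and $\nu'$. Write
$\varphi_v(\xi)(p_e+z)=\sum c_kz^k$ and $\varphi_{v'}(\xi)(z)=\sum c'_kz^k$. Then
the equations
\begin{equation}\label{edge}
t^{\nu'-\vartheta_k}\,c'_k=\sigma_e^k\,t^{\nu+k\ell_e-\vartheta_k}\,c_k,
\qquad\vartheta_k=\min(\nu',\nu+k\ell_e),\quad 0\leq k\leq d,
\end{equation}
hold at $t=0$. Put $\kappa=(\nu'-\nu)/\ell_e$. The condition says that $c_k=0$
for $k<\kappa$, that $c'_k=0$ for $k>\kappa$, and that
$c'_\kappa=\sigma_e^\kappa c_\kappa$ if $\kappa$ is an integer. Injectivity
forces $0\leq\kappa\leq d$.

The {\em discrete data} are $\Gamma$, the $\ell_e$, the dimensions of the
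$U_v^\nu$, and the relative positions of the pairs of filtrations in (i) and
(ii). Let $\cS$ be the variety of all flags and filtrations with given discrete
data. Starting from the root, we see that it is a tower of homogeneous fibre
bundles. So it is smooth, irreducible and defined over $\Q$. Its fibre $\cS_F$
over our flags is then smooth of dimension $\dim\cS-\dim\Fl(U)^{m+1}$, if it is
not empty. Put
$$
\delta=(m-2)+\#\{\text{coefficients of the }\varphi_v^\nu\}
-\#\{\text{equations in (i) and (ii)}\}.
$$
For full data, each vertex contributes $r(d+1)$ coefficients and each edge as
many equations. In that case $\delta=1$, by \eqref{dim}.
\end{para}

\begin{lemma}\label{count}
The limit solutions with given discrete data form a scheme of pure dimension
$\dim\cS_F+\delta$. Those for which some $\varphi_v^\nu$ has a gap at a mark
form a subset of smaller dimension.
\end{lemma}

\begin{proof}
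The point of $M_\Gamma$ and the $\sigma_e$ together give $m-2$ parameters, so
the lower bound is a count of equations. For the upper bound let the flags $F^j$
vary. Since our flags are generic over $\Q$, it suffices to bound the dimension
of the total space by $\dim\cS+\delta$.

Let $\tilde\cS\to\cS$ be the bundle of bases of all the spaces
$U_v^\nu/U_v^{\nu+1}$, which we call blocks. A point of $\tilde\cS$ identifies
each block with some $\C^q$. It also determines a filtration on each block for
each mark or edge at $v$, and, for each edge, isomorphisms between the
corresponding graded pieces at its two ends. Let $\cD$ be the variety of all
such filtrations and isomorphisms. We claim that all fibres of
$\tilde\cS\to\cD$ have the same dimension. Suppose that the filtration and the
bases at $v$ have been chosen. The choices at a child $v'$ form a homogeneous
space for the product of the stabiliser of $U_v^\bullet$ and the group of
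changes of bases at $v'$. This product also acts transitively on the factor of
$\cD$ belonging to the edge. Marks are treated in the same way, and the claim
follows by induction from the root.

Conditions (i) and (ii) depend only on the image in $\cD$. So we may fix the
point of $M_\Gamma$ and the $\sigma_e$, and we must show that the conditions
have the expected codimension on the product of $\cD$ with the space of
injective maps $(\varphi_v^\nu)$.

A graded piece $Q$ of an edge, with weights $\nu,\nu'$, is required to vanish to
order $\lceil\kappa\rceil$ on $v$ and to order $d-\lfloor\kappa\rfloor$ on $v'$.
By Lemma~\ref{block}, applied to each block, these conditions together with (i)
have the expected codimension. For $\kappa\notin\Z$ they account for all
$(d+1)\dim Q$ equations. For $\kappa\in\Z$ there remain the $\dim Q$ equations
$c'_\kappa=\sigma_e^\kappa c_\kappa$. They compare linear forms on the two copies
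of $Q$, by means of the isomorphism recorded in $\cD$. Stratify according to
which of these forms vanish. If both are nonzero, we get $\dim Q$ independent
conditions on the isomorphism. If both vanish, the order of vanishing on $Q$ is
raised by one at both ends, and Lemma~\ref{block} gives $2\dim Q$ further
conditions. (The deeper steps of the filtration already have at least the raised
order, so the lemma applies.) This proves the bound. The statement on gaps
follows from the strict inequality in Lemma~\ref{block}.
\end{proof}

\begin{prop}\label{smooth}
Given a limit solution, there is a point $(p',f')\in X(K)$ such that $p'$
converges to the given point of $M_\Gamma$, with the following properties.
If $v$ is the root, there is a filtration over $\OO$, lifting $U_v^\bullet$,
whose $\nu$th step is mapped by $f'$ into $t^\nu P\otimes\OO$ with leading term
$\varphi_v^\nu$. If the limit solution is full, then $X_K$ has dimension $1$ at
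$(p',f')$.
\end{prop}

\begin{proof}
Let $t$ vary in $\A^1$. Over the space of all $t$, all $\sigma_e$, and all points
of $M_\Gamma\times\cS_F$, consider the vector bundle of linear maps from the
Rees modules $\sum_\nu t^{-\nu}U_v^\nu$ to $P$. (If the data are not full, first
divide $U$ by the last step of the filtration.) In an adapted basis, such a map
is given by polynomials $\varphi_v(\xi)$. For $t\neq0$ they define
$f_v:U\to P$ by $f_v(\xi)=t^\nu\varphi_v(\xi)$. Impose (i) and \eqref{edge}, now
for all $t$. A change of adapted basis changes these equations by an invertible
matrix, since $\vartheta_k$ is monotone in $\nu$ and $\nu'$. For $t\neq0$ they
say that
$$
f_{v'}(\xi)(z)=f_v(\xi)(p_e+\sigma_et^{\ell_e}z),
$$
and that the resulting map on the smoothed curve satisfies the contact
conditions.

Every component of this scheme through the given limit solution has dimension at
least $\dim\cS_F+\delta+1$. By Lemma~\ref{count}, equality holds and $t$ is not
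constant on the component. An arc in it gives $(p',f')$. For full data, the fibre
over a value $t\neq0$ is locally the product $X\times\cS_F$. Hence $X_K$ has
dimension $\delta=1$ at $(p',f')$.
\end{proof}

\begin{cor}\label{noedge}
The tree of a limit solution has no edges.
\end{cor}

\begin{proof}
The scheme $X$ is a cone. So a one-dimensional component of $X_K$ through a
point with $f'\neq0$ is the line $\{p'\}\times Kf'$. The components of $X_K$ are
defined over $\C$. Hence $p'$ is a constant point of $M_{0,m+1}$, and it cannot
converge to a nodal curve.
\end{proof}

\begin{para}{Approximate solutions.}\label{approx}
Write $\theta_p$ for the translation $\varphi(z)\mapsto\varphi(p+z)$. An
{\em approximate solution} over a point of $M_\Gamma$ consists of injective maps
$f_v:U\otimes K\to P\otimes K$ with two properties. For each edge $e$ from $v$ to
a child $v'$ there is a nonzero $s_e\in\mm$, acting as an element of $T(K)$,
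with
$$
f_{v'}\in G\,s_e\,G\,\theta_{p_e}f_v .
$$
For each mark $p_j$ on $v$ there is a flag $\tilde F^j$ over $K$, with limit
$F^j$, such that some element of $Gf_v$ has contact $a^j$ with $\tilde F^j$ at
$p_j$.
\end{para}

\begin{lemma}\label{leading}
An approximate solution gives a full limit solution over the same point of
$M_\Gamma$.
\end{lemma}

\begin{proof}
There is a ring homomorphism $\iota:\C\to\OO$ which is a section of the residue
map and takes each $F^j$ to $\tilde F^j$. Indeed, the coordinates of the $F^j$
are part of a transcendence basis of $\C$. Prescribe $\iota$ on that basis, and
extend it by Hensel's lemma. Applying $\iota$ to coordinates gives a map
$\iota:U\to U\otimes K$.

Define the weight $\nu$ of $\xi$ at $v$ as the least valuation of a coefficient
of $f_v(\iota\xi)$. Define $\varphi_v(\xi)$ as the reduction of
$t^{-\nu}f_v(\iota\xi)$. This gives filtrations of $U$, with injective
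$\C$-linear maps on their graded pieces. Let $\ell_e=\val s_e$, and let
$\sigma_e$ be the leading coefficient of $s_e$. After replacing $t$ by a root,
all weights and all $\ell_e$ are integers. An element of $G$ changes neither the
valuation nor the leading term of a polynomial. So (i) and (ii) follow by
reduction from the two properties in \ref{approx}.
\end{proof}

The next lemma provides the second of those properties. Here and in
Lemma~\ref{lift} we use the fact that two maps $\OO^r\to P\otimes\OO$ with the
same injective reduction differ by an element of $G$.

\begin{lemma}\label{leg}
Let $f\in Y^\circ(K)$ have its limit $y$ in $\Lambda=\Lambda(a,F)$. Then some
element of $Gf$ has contact $a$ at $0$ with a flag over $K$ whose limit is $F$.
\end{lemma}

\begin{proof}
Take a chart containing $y$, and let $(h,\tau,g)$ be the coordinates of $f$. They
lie in some ring $\OO'=\C[[t^{1/q}]]$. Let $I=\{i\mid y\in D_i\}$. In
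$\Lambda\times\operatorname{Spec}\OO'$, require the $i$th boundary coordinate to
equal $\tau_i$ for $i\in I$. The resulting scheme has dimension at least
$\dim\Lambda+1-|I|$ at $y$. By Proposition~\ref{class}, its special fibre has
dimension $\dim\Lambda-|I|$. So it has a $K$-point $f'$ with limit $y$, and this
point lies in $Y^\circ$. Its coordinates satisfy $h'\equiv h$, $g'\equiv g$ and
$\tau'_i/\tau_i\equiv1$ modulo $\mm$. Therefore $f'=\gamma fg^{-1}g'$ with
$\gamma\in G$, and the flag $g^{-1}g'F$ has the required property.
\end{proof}

\begin{prop}\label{interior}
Let $p\in M_{0,m+1}$. Suppose that, for every $j$, the point $y\in\ov Y$ is a
limit of injective maps with contact $a^j$ with $F^j$ at $p_j$. Then
$y\in Y^\circ$.
\end{prop}

\begin{proof}
Let $f_0:U\to P$ represent the image of $y$ in $\P\Hom(U,P)$. Put $U^1=\ker f_0$
and $W=f_0(U)$, and suppose that $U^1\neq0$.

{\em Step 1: $f_0$ is an isolated solution.} Choose a $K$-point of $Y^\circ$ with
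limit $y$, scaled so as to reduce to $f_0$. By Lemma~\ref{leg} it is an
approximate solution. By Lemma~\ref{leading} and Proposition~\ref{smooth}, the
point $(p,f_0)$ is a limit of points on a one-dimensional component of $X$. So
the line $\{p\}\times\C f_0$ is a component of $X$. Since $X$ is a cone, it is
the only component through $(p,f_0)$.

{\em Step 2: $f_0$ has no gaps.} The filtration with $U^0=U$ and $U^\nu=U^1$ for
all $\nu\geq1$, together with $\varphi^0=f_0$, is a limit solution. The limit
solutions with these discrete data inject into $X$. By Step~1 and
Lemma~\ref{count} they form a scheme of dimension $1$, in which those with a gap
are finite in number. Being invariant under scaling, this finite set is empty.

Fix $j$. Write $P_{[c]}$ for the polynomials of order at least $c$ at $p_j$, and
$F_{[c]}$ for the largest $F^j_i$ with $a_i^j\geq c$ (zero if there is none).
The absence of gaps means that
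\begin{equation}\label{nogap}
f_0(F_{[c]})=W\cap P_{[c]}
\quad\text{whenever $c-1$ is not a vanishing order of $W$ at $p_j$.}
\end{equation}

{\em Step 3: the second term of $y$.} This term is a nonzero map $U^1\to P/W$.
Lift it to $\psi:U^1\to P$. We claim that
\begin{equation}\label{second}
\psi(U^1\cap F_{[c]})\subset W+P_{[c]}\qquad\text{for all }c\geq0 .
\end{equation}
If $c-1$ is a vanishing order of $W$, then $W+P_{[c]}=W+P_{[c-1]}$. So we may
assume that \eqref{nogap} applies. Write $U=U^1\oplus U_+\oplus U_-$, where $U_+$
is a complement of $U^1\cap F_{[c]}$ in $F_{[c]}$. Let $f$ be an arc of injective
maps satisfying the $j$th condition, with limit $y$ and reduction $f_0$. By the
definition of the second term, there is a nonzero $\varepsilon\in\mm$ such that
for $\xi\in U^1$
$$
f(\xi)=f(\eta_+)+f(\eta_-)+\varepsilon\tilde\psi(\xi),
\qquad\eta_\pm\in U_\pm\otimes\OO,\quad\tilde\psi\equiv\psi\pmod\mm .
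$$
If moreover $\xi\in F_{[c]}$, then $f(\eta_-)\equiv-\varepsilon\tilde\psi(\xi)$
modulo $P_{[c]}$. By \eqref{nogap}, the map $f_0:U_-\to P/P_{[c]}$ is injective.
Hence $\eta_-$ is divisible by $\varepsilon$. Dividing by $\varepsilon$ and
reducing gives \eqref{second}.

{\em Step 4: deforming $f_0$.} By \eqref{second}, for each $j$ there is
$\beta_j\in\Hom(U^1,U/U^1)$ such that $\psi+f_0\beta_j$ maps every
$U^1\cap F_{[c]}$ into $P_{[c]}$. We may add to $\beta_j$ any map induced by an
endomorphism of $U$ preserving $F^j$. These maps form the tangent space at $U^1$
to its Schubert cell with respect to $F^j$. The cells for general flags are
transverse by Kleiman's theorem, so we can take all the $\beta_j$ equal. Replace
$\psi$ by $\psi+f_0\beta_j$.

Now the filtration $U^0=U\supset U^1\supset U^2=U^3=\dots=\ker\psi$, with
$\varphi^0=f_0$ and $\varphi^1=\psi$, is a limit solution.
Proposition~\ref{smooth} gives $(p',f')\in X(K)$ with limit $(p,f_0)$. By Step~1,
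$f'$ is a multiple of $f_0$, so all its leading terms lie in $W$. But the image
of $\psi$ is not contained in $W$. This is a contradiction.
\end{proof}

\section{Broken orbits}\label{Sec:broken}

\begin{para}{The relation.}\label{relation}
For $y,y'\in Y$, write $y\leadsto y'$ if there is a chain $y=y_0,\dots,y_q=y'$,
with $q\geq1$, such that $y_i^0=y_{i+1}^\infty$ for all $i$. The relation is
transitive. It is unchanged if $y$ is moved by $T$, or if $y'$ is moved by an
affine substitution in $z$, since this does not affect $y^0$ or $y'^\infty$.

Let $y\in Y(K)$, and embed $Y$ equivariantly in a projective space. As $\val s$
increases, the limit of $s\cdot y$ passes through a finite chain of orbits and
fixed points, from the limit of $y^\infty$ to the limit of $y^0$. In particular
$\lim y\leadsto\lim s\cdot y$ for nonzero $s\in\mm$, and the relation is stable
under specialisation. It is also constructible, since the number of non-fixed
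members of a chain is bounded. Hence $R=\{(y,y')\mid y\leadsto y'\}$ is closed,
and so is
$$
\cK=\{(y,s\cdot y,s)\mid s\neq0\}\ \cup\ (R\times\{0\})
\ \subset\ Y\times Y\times\A^1 .
$$
\end{para}

A broken orbit need not be a limit of orbits. It becomes one if errors in $G$ are
allowed, and this is where the subdivision is used. Say that $f\in Y^\circ(K)$
{\em approaches $y\in Y$ to level $l$}, where $l\leq\lambda$, if its limit in
$\ov Y$ is the image of $y$, and $\tau^\chi(f)$ converges to
$\tau^\chi(y)\in\P^1$ for all $\chi\in\Delta_l$. This does not depend on the
local equations $\tau_i$ of the $D_i$, so it is preserved by $\mathrm{PGL}_2$.

\begin{lemma}\label{lift}
Suppose that $f$ approaches $y$ to level $l+r^2d$, and that $y\leadsto y'$. Then
there are a nonzero $s\in\mm$ and a map $f'\in GsGf$ which approaches $y'$ to
level $l$.
\end{lemma}

\begin{proof}
First, $s_1Gs_2\subset Gs_1s_2G$ for nonzero $s_1,s_2\in\mm$. Indeed, an element
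of $G$ is a product $\gamma_1\gamma_2$ of triangular elements of $G$, where
$\gamma_1$ does not lower the exponents of $z$ and $\gamma_2$ does not raise
them. Then $s_1\gamma_1s_1^{-1}$ and $s_2^{-1}\gamma_2s_2$ belong to $G$.

In the Segre embedding of $\ov Y$, the weights of $T$ lie in an interval of
length $\sum_{i=1}^r i(d+1-i)<r^2d$. So fewer than $r^2d$ members of a chain have
non-fixed image in $\ov Y$. Cut the chain at these members. It is then enough to
treat a chain whose inner members lie over one fixed point of $\ov Y$, with a
loss of one level. Assume therefore that $f$ approaches $y$ to level $l+1$.

Take a chart containing that fixed point, with slope $b$. The whole chain lies
over this chart. Let $\tau$ be the boundary coordinates of $f$, and let $\tau'$
be those of any $K$-point of $Y^\circ$ with limit $y'$. The monomials are
equivariant morphisms to $\P^1$. Applying them to the chain, we find for
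$\chi\in\Delta_{l+1}$:
\begin{itemize}
\item[(a)] if $\br{\chi,b}=0$, then $\tau^\chi$ and $\tau'^\chi$ have the same
limit;
\item[(b)] if $\br{\chi,b}>0$ and $\val\tau'^\chi\leq0$, then
$\val\tau^\chi<0$.
\end{itemize}
We claim that there is a nonzero $s\in\mm$ such that $(s^b\tau)^\chi$ and
$\tau'^\chi$ have the same limit for all $\chi\in\Delta_l$. Let $\chi_1,\chi_2,
\dots$ be the elements of $\Delta_l$ for which $\tau'^\chi$ is a unit, and let
$\Xi$ be the group they generate.

Suppose first that $\br{\chi_1,b}>0$. Let $c$ be the greatest common divisor of
the $\br{\chi_i,b}$. The group $\Xi\cap b^\perp$ is generated by the vectors
$(\br{\chi_i,b}\chi_j-\br{\chi_j,b}\chi_i)/c$, which are integer multiples of
elements of $\Delta_{l+1}$. By (a), $\tau$ and $\tau'$ have the same limits on
this group. The quotient $\Xi/(\Xi\cap b^\perp)$ is infinite cyclic, so we can
choose $s$ such that $s^b\tau$ and $\tau'$ have the same limits on $\Xi$. For
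any other $\chi\in\Delta_l$, apply (a) to the primitive vector along
$\br{\chi_1,b}\chi-\br{\chi,b}\chi_1$. It shows that the valuations of
$(s^b\tau)^\chi$ and $\tau'^\chi$ have the same sign. Finally $\val s>0$, by (b)
for $\chi_1$.

Since $\Delta_l=-\Delta_l$, the only other case is $\Xi\subset b^\perp$. Then
each $\chi\in\Delta_l$ with $\br{\chi,b}>0$ requires $\val s$ to be greater or
smaller than $-\val\tau^\chi/\br{\chi,b}$, according as $\val\tau'^\chi$ is
positive or negative. By (a), applied along the vectors
$\br{\chi,b}\chi'-\br{\chi',b}\chi$, each lower bound is smaller than each upper
bound. By (b), the upper bounds are positive. This proves the claim.

Let $h$ and $h'$ be the $h$-coordinates of $y$ and $y'$. Then $h_{ik}=0$ for
$k<k_i$, and $h'_{ik}=0$ for $k>k_i$. The $g$-coordinates of $y$ and $y'$ agree.
Let $f'$ have coordinates $(h',s^b\tau,g)$, where $g$ is that of $f$. It
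approaches $y'$ to level $l$. Let $f''$ have coordinates $(h'',\tau,g)$, where
$$
h''_{ik}=h_{ik}+s^{k_i-k}h'_{ik}.
$$
Then $h''$ reduces to $h$, and the $h$-coordinate of $s\cdot f''$ reduces to
$h'$. So $f''\in Gf$ and, up to a scalar, $f'\in Gsf''$.
\end{proof}

Let $T\times T$ act on $Y\times Y\times\A^1$ so as to preserve $\cK$. Denote the
equivariant parameters by $\zeta$ and $\zeta'$. The divisor $s=0$ has class
$\zeta-\zeta'$.

\begin{lemma}\label{kernel}
There is an equivariant Chow class $[\cK]^{\vir}$ on $\cK$, equal to the
fundamental class where $s\neq0$, with the following property. For
$\gamma\in H$, pull $\gamma$ back from the second factor, cap with
$[\cK]^{\vir}$, and push forward to the product of the first and third factors.
Write the result as
$$
\Phi(\gamma)=\sum_i\Phi_i(\gamma)\,\zeta'^{\,i}\in H[\zeta'].
$$
Then $\zeta^{-1}\Phi_i(\gamma)\in H_-$ for all $i$, and
$\Phi(\gamma)\equiv\gamma$ modulo $\zeta-\zeta'$.
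\end{lemma}

\begin{proof}
For a fixed component $E$, put $R_E=R\cap(E\times Y)$. The refined restriction to
$E\times Y\times\{0\}$ of a class on $\cK$ lies in $A_*^T(R_E)[\zeta]$, where $T$
is the second torus. It suffices to arrange that its degree in $\zeta$ is at most
$n_E$, for every $E$.

Start with the closure of the part $s\neq0$, and treat the components $E$ in the
order of \ref{plus}. Divide the current restriction by
$(\zeta-\zeta')\eu_E$, and let $\rho$ be the quotient. Pull $\rho$ back to the
affine bundle $E^+\times_ER_E$, which is contained in $R$, and extend it to the
closure. This gives a class on $R\times\{0\}$. It restricts to
$(\zeta-\zeta')\eu_E\,\rho$ at $E$, and to zero at the earlier components.
Subtract it, and go on to the next component. The congruence in the statement
follows by restricting to $s\neq0$.
\end{proof}

\section{Wall-crossing and proof of the formula}\label{Sec:wall}

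\begin{para}{Weighted pointed curves}\label{hassett}
(cf.~\cite{Hassett}, \cite{AG}). Give the elements of $J$ general positive
weights. List the proper subsets of $J$ with at least two elements in order of
decreasing total weight. For an initial segment $\cA$ of this list, let $M_\cA$
be the Hassett space in which $p_0$ meets no other mark, and the marks of a
proper subset of $J$ may coincide exactly when that subset is not in $\cA$. Then
$M_\emptyset=\P^{m-2}$ parametrises $m$ points of the affine line, not all equal,
and the complete list gives $\ov M_{0,m+1}$.

Remove from the component carrying $p_j$ the point leading to $p_0$. What
remains is an affine line with origin $p_j$, and these lines form a line bundle
$L_j$ on $M_\cA$. On the open set where $p_i$ and $p_j$ lie on the same
component, $L_i=L_j$, and $p_i$ is a section of $L_j$.

Let $S$ be the next set in the list, and let $j\in S$. The locus
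$Z\subset M_\cA$ where the marks of $S$ coincide is defined by the sections
$p_i$, $i\in S\setminus\{j\}$, and has normal bundle $L_j^{\oplus(|S|-1)}$. The
space $M'=M_{\cA\cup\{S\}}$ is the blow-up of $Z$. If $D$ is the exceptional
divisor, then $L'_i=L_i(-D)$ for $i\in S$, and the other line bundles are
unchanged. Finally $Z=M_{\cA/S}$. Here the set of marks is $J/S$, in which $S$
has become one element, and $\cA/S$ comes from the members of $\cA$ that contain
$S$ or are disjoint from it.
\end{para}

\begin{para}{The compactification.}\label{construction}
We construct proper morphisms $\cM_\cA\to M_\cA$, with Chow classes
$[\cM_\cA]^{\vir}$ and morphisms $y_i:\cM_\cA\to Y_{L_i}$ for $i\in J$. Where two
marks lie on the same component, their morphisms will differ by the translation
between the marks. We use the refined pull-backs of Fulton~\cite{Fulton},
Chapters~6 and~8.

Let $\cM_\emptyset$ be the bundle with fibre $Y$ associated with the universal
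affine line, with its fundamental class. Suppose that $\cM_\cA$ is given. Let $S$
be the next set, and choose $j\in S$. The map $L'_j\to L_j$ on $M'$ plays the
role of $s$. So $\cK$ induces a closed subset
$\cK'\subset Y_{L_j}\times_{M'}Y_{L'_j}$, with a class pulled back from
$[\cK]^{\vir}$. Put
$$
\cM_{\cA\cup\{S\}}=(\cM_\cA\times_{M_\cA}M')\times_{Y_{L_j}}\cK' .
$$
Its virtual class is obtained by refined pull-back along $M'\to M_\cA$, followed
by refined intersection over the smooth variety $Y_{L_j}$. The new morphism
$y'_j$ is the second projection of $\cK'$. For $i\in S$, the section $p_i$ of
$L_j$ vanishes on $D$, so near $D$ it is a section of $L'_j$. Define $y'_i$ near
$D$ as the corresponding translate of $y'_j$, and away from $D$ as $y_i$. The two
definitions agree on the overlap. For $i\notin S$ keep $y_i$.

Over $M_{0,m+1}$ nothing changes in this process. Contact at $\infty$ is
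invariant under affine substitutions, so $\alpha^\infty(a^0)$ defines a class on
$\cM_\emptyset$, and hence on each $\cM_\cA$. For classes $\gamma_i\in H$ of the
appropriate total degree, put
$$
\br{\gamma_i: i\in J}_\cA=\int_{[\cM_\cA]^{\vir}}
\alpha^\infty(a^0)\prod_{i\in J}y_i^*\gamma_i .
$$
On $M_\emptyset$ every $L_i$ is $\OO(1)$. Therefore
\begin{equation}\label{start}
\br{\gamma_i: i\in J}_\emptyset
=\zeta^{2-|J|}\int_Y\alpha^\infty(a^0)\prod_{i\in J}\gamma_i .
\end{equation}
\end{para}

\begin{prop}\label{enumerative}
If $\cA$ is the complete list, then
$N_d(a^0,\dots,a^m)=\br{\alpha(a^j):j\in J}_\cA$.
\end{prop}

\begin{proof}
The integral is the degree of a refined class, supported on the locus where the
image in $\ov Y$ of each $y_j$ lies in $\Lambda(a^j,F^j)$ and the corresponding
condition holds at $p_0$. Take a point of this locus, over a curve with dual tree
$\Gamma$. The construction assigns a point $y_v\in Y$ to each vertex. For the
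root it comes from $\cM_\emptyset$, and for any other vertex it comes from the
step at which that component appears. For an edge $e$ from $v$ to a child $v'$ we
have $\theta_{p_e}y_v\leadsto y_{v'}$. For a mark $p_j$ on $v$, with $j\in J$, we
have $y_j=\theta_{p_j}y_v$.

Choose a $K$-point of $Y^\circ$ converging to the point at the root. It
approaches that point to level $\lambda=(m-2)r^2d$. The tree has at most $m-2$
edges, so we can apply Lemma~\ref{lift} along the edges, starting from the root.
We obtain maps $f_v$ which approach the $y_v$ to level $0$. By Lemma~\ref{leg}
they form an approximate solution. Lemma~\ref{leading} and
Corollary~\ref{noedge} show that $\Gamma$ has a single vertex $v$, and
Proposition~\ref{interior} gives $y_v\in Y^\circ$.

Thus the support consists of the nondegenerate solutions. Near them the virtual
class is the fundamental class of a smooth variety. By
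Proposition~\ref{reduced}, each of them counts once.
\end{proof}

\begin{prop}\label{wall}
Let $S$ be the set following $\cA$, and put $\gamma=\prod_{i\in S}\gamma_i$. Then
$$
\br{\gamma_i:i\in J}_{\cA\cup\{S\}}-\br{\gamma_i:i\in J}_\cA
=\big\langle-[\zeta^{1-|S|}\gamma]_+\,,\ \gamma_i:i\notin S\big\rangle_{\cA/S}.
$$
\end{prop}

\begin{proof}
First, the refined restriction of $[\cM_\cA]^{\vir}$ to $Z$ is
$[\cM_{\cA/S}]^{\vir}$. To see this, follow the locus where the marks of $S$
coincide through the earlier steps. If an earlier set contains $S$ or is disjoint
from it, its step restricts to the corresponding step for $J/S$. Otherwise its
exceptional divisor misses this locus, and the step has no effect there. The
assertion then follows from the functoriality of refined pull-backs.

Now deform $M_\cA$ to the normal cone of $Z$, and pull $\cM_\cA$ back to the
total space. Carry out the step of \ref{construction} on the total space, with
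centre $Z\times\P^1$. We compare the integrals before and after this step. Their
difference on a general fibre is the left-hand side. The special fibre is the
union of $\Bl_ZM_\cA$ and the projective completion $\mathcal P$ of the normal
bundle of $Z$. The first component misses the centre, so it does not contribute
to the difference. Over $\mathcal P$ the sections $p_i$, $i\in S$, vanish
identically. Hence $y_i=y_j$ and $y'_i=y'_j$ there. Pushing forward along $\cK'$
replaces $y_j'^*\gamma$ by $y_j^*\Phi(\gamma)$, with $\zeta=c_1(L_j)$ and
$\zeta'=c_1(L'_j)$. So the difference is obtained by inserting
$\Phi(\gamma)-\gamma$ in the integral over $\Bl_Z\mathcal P$.

Put $q=|S|$. The exceptional divisor is $Z\times\P^{q-2}$. It has class
$\zeta-\zeta'$, and $\zeta'$ restricts to the hyperplane class of $\P^{q-2}$. We
are left with an integral over $\cM_{\cA/S}$, in which the insertion at the mark
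$S$ is the coefficient of $\zeta'^{\,q-2}$ in
$$
\frac{\Phi(\gamma)-\gamma}{\zeta-\zeta'}\in H[\zeta'].
$$
Expanding in powers of $\zeta'/\zeta$, we find that this element of $H$ equals
$$
-\zeta^{1-q}\gamma+\sum_{i=0}^{q-2}\zeta^{\,i+1-q}\,\Phi_i(\gamma).
$$
The sum belongs to $H_-$ by Lemma~\ref{kernel}. Hence the element is
$-[\zeta^{1-q}\gamma]_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Start from Proposition~\ref{enumerative}, and apply Proposition~\ref{wall}
repeatedly until only brackets with $\cA=\emptyset$ remain. We get one term for
each family of sets from the list in which any two members are nested or
disjoint. To form the term, work through the family from the smaller sets to the
larger ones. At each set, replace the $q$ insertions $\gamma_1,\dots,\gamma_q$
it then contains by the single insertion
$-[\zeta^{1-q}\gamma_1\cdots\gamma_q]_+$.

The maximal members of a family, together with the remaining singletons, form a
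partition $\pi$ of $J$ with at least two blocks. For a block $B$, add up the
insertions obtained from all families with maximal member $B$. These sums
satisfy the recursion which defines $\mu_B$. Therefore
$$
N_d(a^0,\dots,a^m)=\sum_{\pi\vdash J,\ |\pi|\geq2}\br{\mu_B:B\in\pi}_\emptyset ,
$$
and \eqref{start} completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AG} V.~Alexeev and G.~M.~Guy, {\em Moduli of weighted stable maps and
their gravitational descendants}, J. Inst. Math. Jussieu {\bf 7} (2008).

\bibitem{BNR} L.~Battistella, N.~Nabijou and D.~Ranganathan, {\em Gromov-Witten
theory via roots and logarithms}, arXiv:2203.17224.

\bibitem{BC} A.~Bayer and C.~Cadman, {\em Quantum cohomology of
$[\C^N/\mu_r]$}, Compos. Math. {\bf 146} (2010).

\bibitem{BB} A.~Bia{\l}ynicki-Birula, {\em Some theorems on actions of algebraic
groups}, Ann. of Math. {\bf 98} (1973).

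\bibitem{Brion} M.~Brion, {\em The behaviour at infinity of the Bruhat
decomposition}, Comment. Math. Helv. {\bf 73} (1998), 137--174.

\bibitem{CG} T.~Coates and A.~Givental, {\em Quantum Riemann-Roch, Lefschetz and
Serre}, Ann. of Math. {\bf 165} (2007).

\bibitem{CEK} S.~J.~Colley, L.~Ernstr\"om and G.~Kennedy, {\em Contact formulas
for rational plane curves via stable maps}, arXiv:math/9909129.

\bibitem{EH} D.~Eisenbud and J.~Harris, {\em Divisors on general curves and
cuspidal rational curves}, Invent. Math. {\bf 74} (1983).

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem{Gathmann} A.~Gathmann, {\em Absolute and relative Gromov-Witten
invariants of very ample hypersurfaces}, Duke Math. J. {\bf 115} (2002).

\bibitem{Hassett} B.~Hassett, {\em Moduli spaces of weighted pointed stable
curves}, Adv. Math. {\bf 173} (2003).

\bibitem{Kock} J.~Kock, {\em Characteristic numbers of rational curves with cusp
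or prescribed triple contact}, Math. Scand. {\bf 92} (2003).

\bibitem{KM} M.~Kontsevich and Yu.~Manin, {\em Gromov-Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994).

\bibitem{Lian} C.~Lian, {\em Degenerations of complete collineations and
geometric Tevelev degrees of $\P^r$}, arXiv:2308.00046.

\bibitem{MR} T.~Mandel and H.~Ruddat, {\em Descendant log Gromov-Witten
invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc.
{\bf 373} (2020).

\bibitem{MO} D.~Maulik and A.~Okounkov, {\em Quantum groups and quantum
cohomology}, Ast\'erisque {\bf 408} (2019).

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, {\em Schubert calculus and
representations of the general linear group}, J. Amer. Math. Soc. {\bf 22}
(2009).

\bibitem{Mustata} A.~Musta\c t\u a, {\em A virtual fundamental class construction
for the moduli space of torus equivariant morphisms}, arXiv:1409.6286.

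\bibitem{Nguyen} D.~Nguyen, {\em Characteristic numbers of elliptic space curves
with fixed $j$-invariant}, arXiv:1111.6295.

\bibitem{NS} T.~Nishinou and B.~Siebert, {\em Toric degenerations of toric
varieties and tropical curves}, Duke Math. J. {\bf 135} (2006).

\bibitem{Pand} R.~Pandharipande, {\em Intersections of $\Q$-divisors on
Kontsevich's moduli space $\ov M_{0,n}(\P^r,d)$ and enumerative geometry},
Trans. Amer. Math. Soc. {\bf 351} (1999).

\bibitem{Schubert} H.~Schubert, {\em Kalk\"ul der abz\"ahlenden Geometrie},
Teubner, 1879.

\bibitem{Vainsencher} I.~Vainsencher, {\em Complete collineations and blowing up
determinantal ideals}, Math. Ann. {\bf 267} (1984).

\bibitem{Vakil} R.~Vakil, {\em The enumerative geometry of rational and elliptic
curves in projective space}, J. Reine Angew. Math. {\bf 529} (2000).

\end{thebibliography}

\end{document}
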